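\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\toss}{\mathsf{t}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\PSpace}{$\mathbf{PSPACE}$}

\begin{document}
\title{A Simple Proof that Unfolding Random-Turn Games are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Proof for Unfolding Random-Turn Games}
\institute{}
\maketitle

\begin{abstract}
In an unfolding random-turn game, two players move a token on a finite graph, and a coin toss at the first visit to a node fixes its owner for good. Bahmani et al.\ proved that comparing the winning probability with a rational threshold is \PSpace-complete for reachability, parity, and energy objectives. We give a short, elementary proof of this theorem. For hardness, we add three nodes to an instance of bipartite Geography; the same graph, with fair coins and threshold $1/3$, serves all three objectives. For membership, we show that the game has the value of a finite tree of quadratic depth, which depth-first search evaluates. The proof uses neither memoryless determinacy nor alternating machines.
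\end{abstract}

\section{Introduction}

Games on graphs model a system that must meet a specification whatever its environment does. Usually each node has a known owner, who chooses the next move from it. In \emph{random-turn games}~\cite{PSSW07}, a coin decides who moves. Bahmani et al.~\cite{BIP26} introduced \emph{unfolding random-turn games}, where the coin of a node is tossed only once, when the token first arrives there. Their main complexity theorem~\cite[Sect.~4]{BIP26} says that the threshold problem for these games is \PSpace-complete. We reprove it in full, with arbitrary rational coins and all numbers in binary. The following example contains the idea of our lower bound.

\begin{example}\label{ex:chain}
Player $\Max$ wants to reach a sink $\top$, and player $\Min$ a sink $\bot$. A node $z$ has edges to both sinks, so moving to $z$ settles the game by one toss. The token starts at the beginning of a chain $u_1\to\dots\to u_k$. Each $u_i$ has an edge to $z$, and an edge to $\bot$ if $i$ is odd or to $\top$ if $i$ is even. All coins are fair.

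A player who advances along the chain obtains the next node with probability $\frac12$, and then wins at once. Otherwise it is the opponent's turn. Each further node thus changes the mover's winning probability by the map $x\mapsto\frac12+\frac12(1-x)$. Starting from $x=\frac12$ at the end of the chain, the iterates alternate around the fixed point $\frac23$. Since $\Max$ must also win the toss at $u_1$, the values for $k=1,2,3,4$ are $\frac14,\frac38,\frac5{16},\frac{11}{32}$. The value exceeds $\frac13$ exactly when it is $\Min$ who runs out of new nodes. \qed
\end{example}

\paragraph*{\bf Our Contributions.}
We simplify both halves of the proof.

The lower bound in~\cite{BIP26} builds gadgets for a quantified Boolean formula, computes an instance-dependent threshold from recurrences, analyses true and false formulas separately, and then translates reachability into the other objectives. We observe that the chain in Example~\ref{ex:chain} can be replaced by any bipartite directed graph. Running out of new nodes is then the losing condition of Geography. One induction covers both players and all three objectives, and its only calculations are $\frac12+\frac12\cdot\frac13=\frac23$ and $\frac12\cdot\frac23=\frac13$.

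The upper bound in~\cite{BIP26} proves six properties by simultaneous induction, using auxiliary threshold games and memoryless determinacy for each objective. It then runs an alternating machine that guesses and challenges probabilities. We apply backward induction to a finite tree and let both players copy their optimal moves from it. This needs no external theorem.

\paragraph*{\bf Related Work.}
The closest work is~\cite{BIP26}, from which we keep several ideas: edges to sinks end the game when a node goes to the unintended player, revisiting a node forfeits a toss, plays can be stopped at a cycle containing no toss, and the product of the coins' denominators is a common denominator for the values. The results of that paper on qualitative winning and on random arena games are separate, and we do not treat them.

Playing an infinite game by erasing cycles and consulting a finite game goes back to Ehrenfeucht and Mycielski~\cite{EM79}, and cycle arguments of this kind are standard for energy games~\cite{BFLMS08}. Aminof and Rubin~\cite{AR14} developed the method for general non-stochastic \emph{first cycle games}. They solve these by tree evaluation in polynomial space and note that Geography is a special case. Our upper bound adapts the method to coin tosses and an arbitrary given initial credit. The hardness of Geography is due to Schaefer~\cite{Sch78} and, in the bipartite form we use, to Lichtenstein and Sipser~\cite{LS80}.

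\section{Preliminaries}

\noindent{\bf Game Graph and Objectives.}
Let $G=(V,E)$ be a directed graph with $n$ nodes, each having a successor, and let $v_0$ be its start node. A \emph{play} is an infinite path $v_0v_1\ldots$ in $G$. It is won by $\Max$ if it meets the objective, and by $\Min$ otherwise. A \emph{reachability} objective requires a visit to a target $\top$. A \emph{parity} objective gives each node a priority in $\mathbb N$ and requires the largest priority that occurs infinitely often to be even. An \emph{energy} objective has a credit $c\in\mathbb N$ and weights $w:V\to\mathbb Z$. It requires every prefix $v_0\ldots v_k$ to have non-negative \emph{level} $c+\sum_{i=0}^k w(v_i)$.

\smallskip
\noindent{\bf Games with Randomised Control.}
An \emph{unfolding random-turn game} consists of such a graph, an objective, and rational probabilities $\toss:V\to(0,1)$. A \emph{history} is a pair $(\own,v_0\ldots v_k)$ of a partial function $\own:V\rightharpoonup\{\Max,\Min\}$ and a finite path. The histories of the game form a tree with root $r=(\emptyset,v_0)$, as follows.
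\begin{itemize}
\item If $\own(v_k)$ is undefined, the history is \emph{random}. A \emph{toss} extends $\own$ by giving $v_k$ to $\Max$ with probability $\toss(v_k)$, and to $\Min$ otherwise.
\item If $\own(v_k)$ is defined, the history \emph{belongs to} that player, whose \emph{move} appends a successor of $v_k$ to the path.
\end{itemize}

\noindent{\bf Strategies and Value.}
A \emph{strategy} for a player selects a move at every history belonging to that player. A player \emph{secures} $p$ from a history if one of their strategies wins from there with probability at least $p$ against every opposing strategy. Securing \emph{more than} $p$ means securing some $p'>p$. The game has \emph{value} $p$ if, from the root, $\Max$ secures $p$ and $\Min$ secures $1-p$.

\smallskip
\noindent{\bf Bipartite Geography.}
An instance is a directed bipartite graph $H$ with parts $A$ and $B$, and a node $s\in A$. We call $A$ the \emph{side} of $\Max$ and $B$ the side of $\Min$. A position is a simple path from $s$, initially $s$ alone. The player on whose side the path ends must extend it along an edge to an unvisited node, and loses if this is impossible. As the game is finite, one of the players has a winning strategy.

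\begin{proposition}[\cite{Sch78,LS80}]\label{prop:geo}
Deciding whether $\Max$ wins bipartite Geography is \PSpace-hard.
\end{proposition}

Appendix~\ref{app:geo} gives the short classical proof, so that our argument, like that of~\cite{BIP26}, starts from quantified Boolean formulas.

\section{Unfolding Random-Turn Game}

The main theorem is the following. Section~\ref{sec:upper} proves membership and Section~\ref{sec:lower} proves hardness.

\begin{theorem}[Bahmani et al.~\cite{BIP26}]\label{thm:main}
For each of the reachability, parity, and energy objectives, the following problem is \PSpace-complete: given an unfolding random-turn game and a rational $\theta$, with all numbers in binary, does $\Max$ secure $\theta$ from the root?
\end{theorem}

\subsection{Membership in PSPACE}\label{sec:upper}

\paragraph{Lasso game.}
Call a history $(\own,v_0\ldots v_k)$ \emph{closed} if there is an $i<k$ such that $v_i=v_k$ and none of the positions $i+1,\dots,k$ is the first visit to a node. The \emph{lasso game} $\Tt$ is the tree of histories with every branch cut at its first closed history. At a leaf, $i$ is unique, since otherwise an earlier history would be closed. The \emph{cycle} of the leaf is $v_{i+1}\ldots v_k$, and the leaf is won by the winner of its \emph{lasso}, the play
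\[
 v_0\ldots v_i\,(v_{i+1}\ldots v_k)^\omega .
\]
Split the path of a non-leaf history just before each first visit. This gives at most $n$ blocks, none of which repeats a node. So the path has at most $n^2$ positions, and $\Tt$ has depth $O(n^2)$.

For each player $P$, define $f_P$ on $\Tt$ by backward induction. At a leaf it is $1$ if $P$ wins and $0$ otherwise. At a random history it is the expectation over the toss. At any other history it is the maximum over the children if the history belongs to $P$, and the minimum if not. By induction, $f_\Max+f_\Min=1$.

We follow a play of the infinite game with a pointer into $\Tt$, called its \emph{shadow}. The shadow starts at the root and copies every move and toss. On meeting a leaf $(\own,v_0\ldots v_k)$, it \emph{erases} the cycle by jumping back to the ancestor $(\own,v_0\ldots v_i)$. The jump preserves the ownership and the current node, so the copying can go on. The shadow meets infinitely many leaves, as $\Tt$ is finite. Each position of the play is erased at most once, and at most $n^2$ positions are never erased.

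\begin{lemma}\label{lem:leaves}
A player who wins all leaves met by the shadow wins the play.
\end{lemma}

\begin{proof}
\emph{Reachability.} The shadow's path is always a prefix of the path of the next leaf it meets. Hence the play visits $\top$ if and only if the lasso of some leaf met does.

\emph{Parity.} Let $d$ be the largest priority occurring infinitely often in the play. Infinitely many erased cycles contain $d$, and only finitely many contain a larger priority. So some erased cycle has maximum $d$, and its leaf has the same winner as the play.

\emph{Energy.} Here $\Max$ wins a leaf exactly when its cycle has non-negative weight and all prefixes of its path have non-negative level. At every moment,
\begin{equation}\label{eq:level}
 \text{level of the play}=\text{level of the shadow}+\text{total weight erased}.
\end{equation}
If $\Max$ wins all leaves met, both terms on the right are always non-negative, so $\Max$ wins the play. For the statement about $\Min$, we assume that $\Max$ wins the play and find a leaf met that $\Max$ wins. The level of the shadow is bounded, so by~\eqref{eq:level} the erased cycles cannot all have negative weight. Take the first leaf met whose cycle has non-negative weight. Up to and including the arrival at this leaf, \eqref{eq:level} shows that the level of the shadow is at least that of the play, hence non-negative. The shadow has passed through all ancestors of this leaf, so $\Max$ wins it. \qed
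\end{proof}

\begin{lemma}\label{lem:value}
Each player $P$ secures $f_P(r)$ in the infinite game. Its value is therefore $f_\Max(r)$.
\end{lemma}

\begin{proof}
Let $P$ always move the shadow to a child maximising $f_P$, and fix any opposing strategy. Then no move of either player decreases $f_P$. We claim that, whenever a toss has just brought the shadow to $h$, player $P$ wins all leaves met from then on with probability at least $f_P(h)$.

We use induction on the number of unassigned nodes, and may assume $f_P(h)>0$. Until the next toss, the play is deterministic and the shadow keeps $f_P\ge f_P(h)$. Indeed, moves do not decrease $f_P$, and a jump returns to a history already occupied since the last toss. Every leaf met in this period thus has $f_P>0$ and is won by $P$. If there is no further toss, we are done. Otherwise the next toss occurs at some $h'$, and the induction hypothesis for its two outcomes gives probability at least $f_P(h')\ge f_P(h)$.

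Now average the claim over the toss at the root and apply Lemma~\ref{lem:leaves}. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
For all three objectives, the value can be computed exactly, and hence compared with $\theta$, in polynomial space.
\end{theorem}

\begin{proof}
Compute $f_\Max(r)$ by depth-first search of $\Tt$. The depth is $O(n^2)$, and the winner of a leaf is read off its path in polynomial time. By induction, $f_\Max(h)\in[0,1]$ is an integer multiple of $1/D_h$, where $D_h$ is the product of the denominators of $\toss(v)$ over the nodes $v$ unassigned at $h$. So all stored numbers have polynomial length. \qed
\end{proof}

\subsection{PSPACE-hardness}\label{sec:lower}

\paragraph{Game graph construction.}
Given an instance $H$ of bipartite Geography, we obtain $G_H$ by adding three nodes (Fig.~\ref{fig:reduction}).
\begin{itemize}
\item The \emph{sink of $\Max$} is $\top$ and the \emph{sink of $\Min$} is $\bot$. The only edge leaving a sink is a self-loop. Every node on a player's side gets an edge to the opponent's sink.
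\item The node $z$ has an edge from every node of $H$, and edges to both sinks.
\end{itemize}
The start node is $s$, and all coins are fair. The objective can be any one under which a play that enters a player's sink is won by that player. For reachability, take the target $\top$. For parity, give $\bot$ priority $1$ and all other nodes priority $0$. For energy, give $\bot$ weight $-1$ and all other nodes weight $0$, with credit $0$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
 side/.style={draw,rounded corners,minimum width=16mm,minimum height=9mm},
 single/.style={draw,circle,minimum size=7mm,inner sep=0pt}]
\node[side] (A) at (0,1.6) {$A$};
\node[side] (B) at (4,1.6) {$B$};
\node[single] (lo) at (0,0) {$\bot$};
\node[single] (z) at (2,0) {$z$};
\node[single] (hi) at (4,0) {$\top$};
\path[->] (A) edge[bend left=10] (B) (B) edge[bend left=10] (A)
 (A) edge (lo) (B) edge (hi) (A) edge (z) (B) edge (z)
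 (z) edge (lo) (z) edge (hi)
 (lo) edge[loop left] (lo) (hi) edge[loop right] (hi);
\end{tikzpicture}
\caption{The graph $G_H$. The edges between $A$ and $B$ are those of $H$.}
\label{fig:reduction}
\end{figure}

A player who wins the toss at a node on the opponent's side wins the game by moving to their own sink. The same holds at $z$, so each player secures $\frac12$ when the token first enters $z$.

Call a history \emph{regular} if its path is a simple path in $H$ and every node on it is owned by the player on whose side it lies. Its path is then a Geography position with the same player to move.

\begin{lemma}\label{lem:thirds}
Let $h$ be a regular history whose path is a winning Geography position for player $P$. From $h$, player $P$ secures more than $\frac23$ if $h$ belongs to $P$, and more than $\frac13$ otherwise.
\end{lemma}

\begin{proof}
We use induction on the number of unvisited nodes of $H$.

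If $h$ belongs to $P$, then $P$ makes a winning Geography move, which leads to an unvisited node on the opponent's side. If $P$ wins the toss there, $P$ wins the game. Otherwise the new history is regular and the induction hypothesis applies. So $P$ secures more than $\frac12+\frac12\cdot\frac13=\frac23$.

If $h$ belongs to the opponent, each of the finitely many moves is of one of three kinds.
\begin{itemize}
\item \emph{To the sink of $P$ or to $z$.} Then $P$ secures $\frac12$.
\item \emph{To a visited node of $H$.} This node lies on the side of $P$, so $P$ owns it. Then $P$ moves to $z$ and secures $\frac12$.
\item \emph{To an unvisited node of $H$.} This is a legal Geography move, so the position remains winning for $P$. With probability $\frac12$, player $P$ wins the toss and the history is regular again. By induction, $P$ secures more than $\frac12\cdot\frac23=\frac13$.
\end{itemize}
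In every case $P$ secures more than $\frac13$. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
For each of the three objectives, deciding whether $\Max$ secures $\frac13$ is \PSpace-hard, even if all coins are fair.
\end{theorem}

\begin{proof}
Consider the first toss in $G_H$. With probability $\frac12$, player $\Min$ obtains $s$ and can win at once. Otherwise the history is regular and belongs to $\Max$, and we apply Lemma~\ref{lem:thirds}. If $\Max$ wins Geography on $H$, then $\Max$ secures more than $\frac12\cdot\frac23=\frac13$. If $\Min$ wins it, then $\Min$ secures more than $\frac12+\frac12\cdot\frac13=\frac23$, so $\Max$ does not secure $\frac13$. As $G_H$ is computable in polynomial time, Proposition~\ref{prop:geo} gives the result. \qed
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

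Both bounds come from the fact that each node offers only one toss. There are at most $n$ tosses, so the game reduces to a shallow tree. A revisit brings no toss, so the players compete for unvisited nodes, as in Geography.

The reduction also says something about approximation. For random arena games, where all coins are tossed before play, Bahmani et al.~\cite{BIP26} give a fully polynomial randomised additive approximation scheme for reachability and for restricted parity and energy objectives. Biasing the coins of $G_H$ shows that unfolding games have no such scheme unless $\mathbf{BPP}=\mathbf{PSPACE}$. This follows from the next statement, which is not needed for Theorem~\ref{thm:main} and is proved in Appendix~\ref{app:approx}.

\begin{proposition}\label{prop:approx}
For each of the three objectives, it is \PSpace-hard to approximate the value of an $n$-node unfolding random-turn game within additive error $1/(16n)$.
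\end{proposition}

Our argument does not settle the complexity of approximation within a constant additive error.

\appendix

\section{Proof of Proposition~\ref{prop:geo}}\label{app:geo}

We follow the classical reduction~\cite{Sch78,LS80}. Deciding the truth of a closed formula $Q_1x_1\dots Q_kx_k\,\varphi$, with $\varphi$ in conjunctive normal form, is \PSpace-hard~\cite{Pap94}. Given such a formula, let $H$ be the union of the following paths:
\[
\begin{array}{ll}
a_i\to\ell\to a_{i+1} & \text{for $x_i$ existential and }\ell\in\{x_i,\neg x_i\},\\[2pt]
a_i\to b_i\to\ell'\to\ell\to a_{i+1}\quad & \text{for $x_i$ universal and }\ell\in\{x_i,\neg x_i\},\\[2pt]
a_{k+1}\to b_{k+1}\to C\to\overline{\ell} & \text{for each clause $C$ and literal }\ell\in C.
\end{array}
\]
Here $\overline\ell$ is the literal complementary to $\ell$, and $\ell'$ is an auxiliary node. The side $B$ consists of the literals and the nodes $b_i$. All other nodes form $A$, and $s=a_1$.

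On its way to $a_{k+1}$, the path visits exactly one literal of each variable, which we declare true. It is chosen by $\Max$ if the variable is existential and by $\Min$ if it is universal. Then $\Min$ chooses a clause $C$. If $C$ is false, all its successors have been visited, and $\Max$ loses. If $C$ contains a true literal $\ell$, then $\Max$ moves to $\overline\ell$, whose only successor has been visited, and $\Min$ loses. So $\Max$ wins exactly when the formula is true. \qed

\section{Proof of Proposition~\ref{prop:approx}}\label{app:approx}

Let $H$ have $N$ nodes and put $\varepsilon=1/(2N)$. In $G_H$, set $\toss=1-\varepsilon$ on $A$ and $\toss=\varepsilon$ on $B$, and keep the other coins fair. Let
\[
 \theta=\frac{1-\varepsilon}{2-\varepsilon},\qquad
 \delta_m=\Bigl(\frac12-\theta\Bigr)(1-\varepsilon)^m .
\]
In the setting of Lemma~\ref{lem:thirds}, with $m$ nodes of $H$ unvisited, $P$ now secures $1-\theta+\delta_m$ if $h$ belongs to $P$, and $\theta+\delta_m$ otherwise. The induction has the same cases. Those that end with a move to $z$ or to the sink of $P$ use $\frac12\ge\theta+\delta_m$, and the two calculations for moves to unvisited nodes become
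\[
\begin{aligned}
 \varepsilon+(1-\varepsilon)(\theta+\delta_{m-1})&=1-\theta+\delta_m,\\
 (1-\varepsilon)(1-\theta+\delta_{m-1})&=\theta+\delta_m .
\end{aligned}
\]
Both follow from $(1-\varepsilon)(1-\theta)=\theta$. Applied to the first toss, with $m=N$, they show that the value is at least $\theta+\delta_N$ if $\Max$ wins Geography, and at most $\theta-\delta_N$ otherwise. Finally, $\frac12-\theta>\varepsilon/4$ and $(1-\varepsilon)^N\ge\frac12$, so $\delta_N>1/(16N)>1/(16n)$. An estimate of the value within $1/(16n)$ therefore determines the winner of Geography. \qed

\end{document}
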